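# The local dyadic conjecture at highly degenerate corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alghasi, Guenin and Tunçel proved their Local Dyadic Conjecture for binary clutters at $(k,\ell)$-degenerate integral corners with $k(\ell+1)\le 6$. We show that it is enough to bound one of the two parameters, and that the clutter need not be binary. The conjecture holds for every clutter if $k\le10$ or $\ell\le5$, and for every binary clutter if $k\le31$ or $\ell\le30$. It also holds, with $k$ and $\ell$ both unbounded, if each element of the corner lies in at most two tight members, or at most nine in the binary case. At an arbitrary integral corner, only primes of size $O(\sqrt{\min\{k,\ell\}})$ are needed in the denominators.

## 1. Introduction

Let $\mathcal C$ be a non-trivial clutter on a ground set $E$ of size $n$. We identify sets with their incidence vectors, write $\mathbf 1_e$ for a unit vector, and put $x(S)=\sum_{e\in S}x_e$. A *cover* is a set meeting every member of $\mathcal C$. The clutter is *binary* if every member meets every minimal cover in an odd number of elements. It is *ideal* if
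$$P(\mathcal C)=\{x\ge0:\ x(S)\ge1\ \ \forall S\in\mathcal C\}$$
is integral. For $w\in\mathbb Z_+^E$, the dual of $\min\{w^\top x:x\in P(\mathcal C)\}$ is
$$\max\Big\{\sum_S y_S:\ \sum_{S\ni e}y_S\le w_e\ \ \forall e\in E,\quad y\ge0\Big\}.\tag{D}$$

Seymour's Dyadic Conjecture [6, §79.3e] says that if $\mathcal C$ is ideal, then (D) has a *dyadic* optimal solution, that is, one whose denominators are powers of two.

A vertex of $P(\mathcal C)$ is an *integral corner* if it and all adjacent vertices are integral. The Local Dyadic Conjecture [1] predicts a dyadic optimal solution whenever the optimal face contains an integral corner. It is stated for *minimal* weights, meaning that every element lies in a minimum-weight cover. It implies Seymour's conjecture.

### Previous results

A vertex is *$(k,\ell)$-degenerate* if it lies on $n+k$ edges, bounded or not, and on $n+\ell$ facets. An *immediate superface* of a face $F$ is a face $G\supset F$ with $\dim G=\dim F+1$.

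Let $v$ be a vertex of $F$. A set of edges at $v$ is *saturating* if no constraint tight on $F$ is tight on all these edges. The face $F$ is *$v$-compatible* if every saturating set has an edge lying in an immediate superface of $F$.

The best results on the local conjecture that I know of are those of Alghasi, Guenin and Tunçel [1]. For binary clutters and minimal weights, they prove it at an integral corner $v$ in each of these cases:

- $v$ is $(k,\ell)$-degenerate with $k(\ell+1)\le6$;
- at most six constraints are tight on the optimal face (here they obtain a half-integral solution);
- every face that contains the optimal face and has at least seven tight constraints is $v$-compatible.

Seymour's conjecture is known for $T$-cuts, $T$-joins, dicuts, dijoins and ideal clutters of odd cycles; see [1] for references. It is also known when the optimal value is two [2], and when members and minimal covers always meet in at most three elements [5].

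### New results

An integral corner is a minimal cover $B$. Put
$$N=E\setminus B,\qquad \mathcal T=\{S\in\mathcal C:|S\cap B|=1\},\qquad \mathcal T_b=\{S\in\mathcal T:b\in S\}\quad(b\in B).$$
Each $\mathcal T_b$ is nonempty. The facets through $B$ correspond to the members of $\mathcal T$ and the elements of $N$, so $\ell=\sum_{b\in B}(|\mathcal T_b|-1)$. Define
$$\Delta=\max_{b\in B}|\mathcal T_b|,\qquad \ell_h=\sum_{b:\,|\mathcal T_b|\ge h}(|\mathcal T_b|-1)\ \le\ \ell .$$

**Theorem 1.** Let $w\in\mathbb Z_+^E$, and suppose that the optimal face contains a $(k,\ell)$-degenerate integral corner $B$. Then (D) has a dyadic optimal solution if any one of the following conditions holds.

| | Condition | $\mathcal C$ arbitrary | $\mathcal C$ binary |
|---|---|---|---|
| (a) | edges at $B$ | $k\le10$ | $k\le31$ |
| (b) | facets at $B$ | $\ell_3\le5$ | $\ell_{10}\le30$ |
| (c) | number of nonzero entries of $w$ | $\le10$ | $\le31$ |
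| (d) | rank of the members tight on the optimal face | $\le5$ | $\le9$ |
| (e) | every face of codimension $\ge c$ containing the optimal face is $B$-compatible | $c=6$ | $c=10$ |

The weights need not be minimal. The theorem has three immediate consequences.

- The hypothesis $k(\ell+1)\le6$ of [1] can be relaxed to $k(\ell+1)\le1023$ for binary clutters, and to $k(\ell+1)\le76$ for all clutters.
- The local conjecture holds for all $k$ and $\ell$ if $\Delta\le2$, or if $\mathcal C$ is binary and $\Delta\le9$.
- Seymour's conjecture holds for ideal clutters with at most 10 elements, and for ideal binary clutters with at most 31 elements.

The second theorem applies at every integral corner.

**Theorem 2.** Let $w\in\mathbb Z_+^E$, and suppose that the optimal face contains a $(k,\ell)$-degenerate integral corner. Then (D) has a rational optimal solution in which every odd prime $p$ dividing a denominator satisfies
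$$\binom{p+2}2\le\min\{k,|\operatorname{supp}w|\},\qquad \binom{p+1}2\le2\ell,\qquad p\le2\Delta-2 .$$

In particular, an ideal clutter on $n$ elements never needs an odd prime $p\ge\sqrt{2n}$. For comparison, the clutter of triangles of $K_4$ with $w=\mathbf 1$ needs the prime $2$. Its optimal vertices have $k=6$ and $\ell=\Delta=2$, so the first and third inequalities become equalities at $p=2$.

We do not settle either conjecture in full, and we do not bound the power of two that is needed.

**Method and credit.** We study faces whose tight constraints lose rank modulo an odd prime, and show that such faces force a large configuration. The reduction to a lattice question is the density argument of [3]. Comparing a face with its immediate superfaces is an idea from [5] and [1]. Lemma 5 was suggested by the way Abdi and Silina [4] use ridges exposed by nonnegativity constraints in perfect matching polytopes.

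## 2. Corners and bad faces

For a minimal cover $B$, the tangent cone of $P(\mathcal C)$ at $B$ is
$$K=\{z\in\mathbb R^E:\ z_e\ge0\ (e\in N),\quad z(S)\ge0\ (S\in\mathcal T)\}.$$
It is pointed and full-dimensional. Its faces correspond to the faces of $P(\mathcal C)$ containing $B$, with the same tight constraints.

Call $(\mathcal C,B)$ a *corner* if $K$ is generated by unit vectors and by vectors $B'-B$ with $B'$ a cover. The covers $B'$ can always be taken minimal. An integral corner gives a corner, because the edges at $B$ generate $K$.

By a *ray* we mean a unit vector, or a vector $B'-B$ with $B'$ a minimal cover, that spans an extreme ray of $K$. A ray has entries in $\{0,1\}$ on $N$ and in $\{0,\pm1\}$ on $B$. There are $n+k$ rays.

For a face $F$ of $K$, let $A_F$ denote both the set and the matrix of constraints tight on $F$. Then the linear span $\operatorname{lin}F$ is $\ker A_F$.

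Throughout, $p$ is an odd prime. Put
$$\ker_pF=\{u\in\mathbb F_p^E:A_Fu=0\}.$$
This space contains the reduction of the lattice $\operatorname{lin}F\cap\mathbb Z^E$, and that reduction has dimension $\dim F$. Call $F$ *bad* (for $p$) if $\dim\ker_pF>\dim F$, and *good* otherwise. Equivalently, $F$ is bad if $p$ divides a nonzero invariant factor of $A_F$. A corner is *bad* if it has a bad face.

**Lemma 3** (cf. [3]). Let $\bar F$ be the face of $K$ corresponding to the optimal face. Then (D) has a rational optimal solution such that $\bar F$ is bad for every odd prime dividing a denominator. Moreover, every member in $A_{\bar F}$ is contained in $\operatorname{supp}w$.

*Proof.* With slack variables included, the optimal solutions of (D) are the solutions of $A_{\bar F}^\top y=w$, $y\ge0$. By strict complementarity, one of them is strictly positive. This gives the second assertion.

Let $\delta$ be the largest invariant factor of $A_{\bar F}$. By the Smith normal form, $A_{\bar F}^\top y=w$ has a solution $y^0$ with $\delta y^0$ integral. Adding to $y^0$ the dyadic combinations of an integral basis of $\ker A_{\bar F}^\top$ gives a dense set of solutions. One of these is positive. ∎

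## 3. Maximal bad faces

In this section and the next, $F$ is an inclusion-wise maximal bad face of a corner. Put $d=2p$ if $\mathcal C$ is binary, and $d=p$ otherwise.

Let $r=n-\dim F$ be the rank of $A_F$. Let $a_e$ be the column of $A_F$ indexed by $e$, and put $E_F=\{e:a_e\ne0\}$. Let $L$ be the real column space of $A_F$, and let $\Sigma$ be the cone of nonnegative vectors in $L$.

Since $\{z:A_Fz\ge0\}=K+\operatorname{lin}F$, we have $\Sigma=A_FK$. This cone is pointed and has dimension $r$. Its faces are obtained by setting coordinates to zero. Its extreme vectors are those of minimal nonempty support, and its extreme rays are the images of the immediate superfaces of $F$.

Call a minimal cover $B'$ *deep* if $B'-B$ is a ray and its *slack vector*
$$A_F(B'-B)$$
is extreme in $\Sigma$.

**Lemma 4.**

1. If $z\in\mathbb Z^E$ and $A_Fz$ is extreme in $\Sigma$, then $A_Fz\equiv0\pmod p$. In particular, no column $a_e$ is extreme.
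2. We have $A_F\subseteq\mathcal T$, and $\Sigma$ is generated by the slack vectors of the deep covers. For $S\in A_F$ and $B'$ deep, $d$ divides $|S\cap B'|-1$. Every $S\in A_F$ meets some deep cover in at least $d+1$ elements.
3. Let $B'$ be deep, let $U$ be the support of its slack vector, and put $Q=B'\cap E_F$. Every element of $E_F$ lies in a member of $A_F\setminus U$. The sets $U_e=\{S\in A_F\setminus U:e\in S\}$, for $e\in Q$, are nonempty and partition $A_F\setminus U$. Also $d+1\le|Q|\le r-1$.

*Proof.* (1) We have $z\in\operatorname{lin}G$ for an immediate superface $G$, and $G$ is good by maximality. Now $\ker_pF\subseteq\ker_pG$ and
$$\dim\ker_pF\ge\dim F+1=\dim\ker_pG.$$
So the two kernels are equal, and the reduction of $z$ lies in $\ker_pF$.

(2) Every extreme ray of $\Sigma$ is spanned by $A_Fz$ for some ray $z$. By (1), $z$ is not a unit vector, so it comes from a deep cover.

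As $K$ is full-dimensional, every row of $A_F$ is positive on one of these rays. By (1) its value there is at least $p$, so the row is not a unit vector. For $S\in\mathcal T$, the value on $B'-B$ is $|S\cap B'|-1$. This number is even if $\mathcal C$ is binary.

(3) A nonzero column supported in $U$ would be extreme, contrary to (1). This proves the first assertion. Each member of $A_F\setminus U$ meets $B'$ exactly once, so the $U_e$ form a partition.

The rows in $A_F\setminus U$ have rank $r-1$. Choosing one row from each $U_e$ gives an identity matrix on the columns $Q$, so $|Q|\le r-1$. A member of $U$ shows that $|Q|\ge d+1$. ∎

**Lemma 5.** We have $r\ge d+3\ge6$. If $\mathcal C$ is binary, then $r\ge d+4\ge10$.

*Proof.* By Lemma 4(3), $r\ge d+2$. Suppose that $r=d+2+t$ with $t\in\{0,1\}$.

Every deep cover then has $|Q|\le d+2$, so all its nonzero slacks equal $d$. Thus every extreme ray of $\Sigma$ is spanned by the indicator $\mathbf 1_U$ of a set $U\subseteq A_F$. Call these sets *blocks*. No block contains another.

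Call two blocks $U,U'$ *linked* if $\mathbf 1_U+\mathbf 1_{U'}$ is a column of $A_F$. No three blocks are pairwise linked. Otherwise $2\cdot\mathbf 1_U$ would be an integer combination of columns for one of them, contradicting Lemma 4(1) because $p$ is odd.

*Claim. Every block $U$ is linked to at least $d+1-t$ pairwise disjoint blocks, each of the form $U_e$.*

Take a deep cover whose slack vector has support $U$. Choose one row from each $U_e$, and extend these rows to a row basis of $A_F\setminus U$. This adds $r-1-|Q|\le t$ rows. So for at least $d+1-t$ elements $e\in Q$, the set $U_e$ contains only one basis row.

For such an $e$, the rows outside $U\cup U_e$ have rank at least $r-2$. Hence the face of $\Sigma$ consisting of the vectors supported in $U\cup U_e$ has dimension at most two. It contains the extreme vector $\mathbf 1_U$ and the nonzero, non-extreme vector $a_e$. Therefore
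$$a_e=\alpha\mathbf 1_U+\beta\mathbf 1_{U'}$$
for another block $U'$ and some $\alpha,\beta>0$. Neither block contains the other and $a_e$ is a $0,1$ vector, so $\alpha=\beta=1$ and $U\cap U'=\emptyset$. Thus $U'=U_e$, which proves the claim.

*The case $t=0$.* A block and the $d+1$ blocks given by the claim form $r$ disjoint blocks. Their indicators span $L$, so there are no other blocks. By the claim, these $r$ blocks are pairwise linked, a contradiction.

*The case $t=1$ and $d\ge6$.* Take a block $U$ linked to disjoint blocks $U_1,\dots,U_d$ as in the claim. Let $W$ be the set of remaining rows. It is nonempty because $|Q|\ge d+1$.

We have $\mathbf 1=A_FB\in L$. So the vectors that are constant on each of the $d+2$ parts $U,U_1,\dots,U_d,W$ form a hyperplane $L_0$ of $L$. Choose $\xi\in L\setminus L_0$ and a part $\Gamma$ on which $\xi$ is not constant.

Every vector of $L\setminus L_0$ restricts on $\Gamma$ to $\alpha\xi+\beta\mathbf 1$ with $\alpha\ne0$. At most two such restrictions are $0,1$ vectors, and none is zero. Hence a family of pairwise disjoint blocks contains at most two blocks with indicator outside $L_0$.

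A block with indicator in $L_0$ is one of the parts, by minimality of its support. The only parts that can be linked to $U_1$ are $U$ and $W$, since no three blocks are pairwise linked. So $U_1$ is linked to at most four pairwise disjoint blocks. This contradicts the claim. ∎

**Lemma 6.** Put $\mu=\min\{k,|E_F|\}$. Then $\mu\ge\binom{p+2}2$ and $\mu\ge11$. If $\mathcal C$ is binary, then $\mu\ge32$. Also $|N|\ge\binom{p+1}2$.

*Proof.* We first identify $n$ *trivial* rays. For $b\in B$, put $\rho_b=\mathbf 1_b$. For $e\in N$, put
$$\rho_e=\mathbf 1_e-\{b\in B:\text{every member of }\mathcal T_b\text{ contains }e\}.$$
The face $\{z\in K:z_{N\setminus\{e\}}=0\}$ is the simplicial cone generated by $\rho_e$ and the $\rho_b$. So these vectors span $n$ distinct extreme rays of $K$. Each $A_F\rho_e$ is a $0,1$ vector, so no trivial ray comes from a deep cover.

Let $X=\{e\in E:\rho_e\in F\}$. The face $F$ contains at least $\dim F-|X|$ nontrivial rays. The deep covers give at least $r$ more. Hence
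$$k\ge n-|X|,\qquad\text{and so}\qquad \mu\ge|E_F\setminus X|.\tag{1}$$

Take a maximal chain of faces $\{0\}=\Sigma_0\subset\dots\subset\Sigma_r=\Sigma$. Choose a deep cover $B_i$ whose slack vector lies in $\Sigma_i\setminus\Sigma_{i-1}$. Choose a coordinate $S_i\in A_F$ that vanishes on $\Sigma_{i-1}$ but not on this slack vector. Then
$$|S_i\cap B_i|\ge d+1,\qquad |S_i\cap B_j|=1\quad(j<i).$$

Define
$$x^i=B_i-\sum_{e\in B_i\cap X\cap N}\rho_e,\qquad I_i=S_i\cap\operatorname{supp}x^i.$$
The vector $x^i$ is nonnegative and integral, vanishes on $X\cap N$, and satisfies $A_Fx^i=A_FB_i$. By Lemma 4(3), each element of $E_F$ lies in a member $S$ with $x^i(S)=1$. So $x^i$ takes only the values $0$ and $1$ on $E_F$. Also, $X\cap B$ is disjoint from $E_F$. Therefore
$$I_i\subseteq E_F\setminus X,\qquad |I_i|\ge d+1,\qquad |I_i\cap I_j|\le1\quad(i\ne j).\tag{2}$$

Consider any $s$ sets of size at least $q$ that pairwise meet in at most one point. For every integer $g\ge1$ we have $g-\binom g2\le1$ and $2g-\binom g2\le3$. Sum these inequalities over the points of the union, with $g$ the number of sets containing the point. This shows that the union has size at least
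$$\max\Big\{sq-\binom s2,\ \ \tfrac13\Big(2sq-\binom s2\Big)\Big\}.$$

We apply this bound to (1) and (2). Lemma 5 guarantees that enough sets are available in each case.

- Taking $(s,q)=(p+2,p+1)$ gives $\mu\ge\binom{p+2}2$.
- Taking $(s,q)=(6,4)$ gives $\mu\ge(48-15)/3=11$.
- In the binary case, $(s,q)=(10,7)$ gives $\mu\ge(140-45)/3>31$.

Finally, $|I_i\cap N|\ge p$ because $|S_i\cap B|=1$. Taking $(s,q)=(p+1,p)$ for the sets $I_i\cap N$ gives $|N|\ge\binom{p+1}2$. ∎

## 4. Counting tight members in a binary clutter

**Lemma 7.** Let $\mathcal C$ be binary, let $b\in B\cap E_F$, and put $t_b=|A_F\cap\mathcal T_b|$. Then
$$|\mathcal T_b|\ge\min\{t_b+8,\ 14\}\ge10 .$$

*Proof.* Choose a deep cover $B'$ with positive slack on some member of $A_F\cap\mathcal T_b$. Let $S$ be such a member with the smallest positive slack. By Lemma 4(3), another member of $A_F\cap\mathcal T_b$ has slack zero, so $t_b\ge2$.

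Put $Z=B'\setminus B$, $I=S\cap Z$ and $q=|I|$. Then $q\ge6$, and $q$ is even exactly when $b\in B'$.

*Step 1: a linear representation.* Let $g_e$ be the column indexed by $e$ of the incidence matrix of the minimal covers, taken over $\mathbb F_2$. Write $g(C)=\sum_{e\in C}g_e$. Independence and span of sets of elements will refer to these vectors.

Every member $C$ has $g(C)=\mathbf 1$. Conversely, a set with $g(C)=\mathbf 1$ meets every minimal cover, so it contains a member. Thus the members are the minimal sets with $g(C)=\mathbf 1$. It follows that $\mathcal T_b$ consists of the sets $\{b\}\cup C$ where $C\subseteq N$ is independent and $g(C)=g(S\cap N)$.

Call $C\subseteq N$ a *cycle* if $g(C)=0$. Every cycle meets $Z$ evenly. We claim that every even subset of $Z$ is the trace on $Z$ of a cycle.

If not, orthogonality gives a partition of $Z$ into nonempty sets $Z_1,Z_2$, each meeting all cycles evenly. For each $c\in B$, the parity of $|S'\cap Z_i|$ is then constant over $S'\in\mathcal T_c$. Let $D_i$ be the set of those $c$ for which it is odd. Then $Z_i-D_i\in K$. Since $\mathcal C$ is binary, $B\setminus B'=D_1\triangle D_2$. Hence
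$$B'-B=(Z_1-D_1)+(Z_2-D_2)+2(D_1\cap D_2).$$
This contradicts the extremality of $B'-B$, and the claim follows.

*Step 2: constructing members.* Let $H$ be the span of $N\setminus Z$. For $J\subseteq I$, we have $g(J)\in H$ if and only if $|J|$ is even. The claim gives this for even $J$. For odd $J$, use the coordinate $B'$, which vanishes on $H$.

Since $I$ is independent, $H_0=\{g(J):J\subseteq I\text{ even}\}$ has dimension $q-1$. The set $(S\cap N)\setminus I$ is independent modulo $H_0$. Extend it to a set $R\subseteq N\setminus Z$ that is a basis of $H$ modulo $H_0$. Then $I\cup R$ is independent.

Complete $R$ to a basis of $H$ with elements $e_1,\dots,e_{q-1}\in N\setminus Z$. Modulo the span of $R$ we have $g_{e_j}\equiv g(X_j)$, where $X_1,\dots,X_{q-1}$ is a basis of the space of even subsets of $I$.

For $Y\subseteq\{1,\dots,q-1\}$, let $J_Y$ be the symmetric difference of the $X_j$ with $j\in Y$. The map $Y\mapsto J_Y$ is injective. Call $Y$ *admissible* if the sets $X_j\cap J_Y$, for $j\in Y$, are linearly independent in $\mathbb F_2^I$.

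If $Y$ is admissible, then modulo the span of $R$ the set $\{e_j:j\in Y\}\cup(I\setminus J_Y)$ is independent and has sum $g(S\cap N)$. Adding $b$ and a suitable subset of $R$ gives a member $S_Y\in\mathcal T_b$ with
$$S_Y\cap Z=I\setminus J_Y .$$
Different $Y$ give different members. The empty set and all singletons are admissible. A pair $\{i,j\}$ is admissible if $X_i$ and $X_j$ are incomparable under inclusion, and in particular if they have the same size.

*Step 3: $q$ even.* We show that there are at least ten admissible sets. There are $q$ of size at most one.

At least $q-2$ of the $X_j$ have size in $\{2,4,\dots,q-2\}$. So at least $q/2-1$ pairs have equal size. This suffices if $q\ge8$.

Let $q=6$, so that we need four more admissible sets. Let $n_2$ and $n_4$ count the $X_j$ of sizes two and four. Pairs of equal size suffice unless one $X_j$ equals $I$ and $(n_2,n_4)$ is $(3,1)$, $(1,3)$ or $(2,2)$.

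- In the cases $(3,1)$ and $(1,3)$, there are three pairs of equal size. Suppose that the set of exceptional size were comparable with all three others. Then all five $X_j$ would be constant on a fixed two-element set: the complement of the exceptional set in the first case, and the exceptional set itself in the second. They would not span the even subsets of $I$. So there is a fourth admissible pair.
- In the case $(2,2)$, say $|X_1|=|X_2|=2$ and $|X_3|=|X_4|=4$. The pairs $\{1,2\}$ and $\{3,4\}$ are admissible. For each $i\in\{1,2\}$, either $X_i$ is incomparable with $X_3$ or $X_4$, or $X_i\subseteq X_3\cap X_4$. In the latter case $\{i,3,4\}$ is admissible, since the three traces are $X_i$, $X_i\cup(X_3\setminus X_4)$ and $X_i\cup(X_4\setminus X_3)$.

So at least eight admissible sets have $\emptyset\ne J_Y\ne I$. The corresponding members $S_Y$ have positive slack smaller than that of $S$, and hence are not in $A_F$. Thus $|\mathcal T_b|\ge t_b+8$.

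*Step 4: $q$ odd.* Here $q\ge7$. For each $e\in I$, take a cycle $C$ with $C\cap Z=I\setminus\{e\}$. The set $S\triangle C$ contains a member of $\mathcal T_b$, and this member meets $B'$ exactly in $e$. This gives $q$ members that meet $Z$ once.

Every admissible $Y$ with $|J_Y|\le q-3$ gives a further member. Let $a$ be the number of $X_j$ of size $q-1$. Take the empty set, the singletons indexing the other $X_j$, and the pairs indexing sets of size $q-1$. These give
$$1+(q-1-a)+\binom a2\ge q-1$$
such sets $Y$, with equality only if $a\in\{1,2\}$. Hence $|\mathcal T_b|\ge14$, except possibly when $q=7$ and $a\in\{1,2\}$, where we have found 13 members.

In that case at least four $X_j$ have size two or four. Either two have size two, or three have size four. Among three 4-subsets of a 7-set, two share at least two points. In both cases we get another admissible pair with $|J_Y|\le4$. ∎

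## 5. Critical corners

The deletion $\mathcal C\setminus e$ consists of the members avoiding $e$. The contraction $\mathcal C/e$ consists of the minimal sets among the $S\setminus\{e\}$ with $S\in\mathcal C$. Both operations preserve the property of being binary. We use two reductions of a corner $(\mathcal C,B)$.

- **Deleting $b\in B$, when $|B|\ge2$.** The cone of $(\mathcal C\setminus b,B\setminus\{b\})$ is the projection of $K$ that forgets $z_b$. Projecting the generators shows that this pair is a corner. If $F$ is bad and no row of $A_F$ contains $b$, then $F$ projects to a face with the same tight rows, which is bad.
- **Contracting $e\in N$.** The cone of $(\mathcal C/e,B)$ is the face $\{z\in K:z_e=0\}$. It is generated by the generators lying in it, so this pair is a corner. A bad face on which $z_e=0$ remains bad, since its dimension is unchanged and its kernel modulo $p$ cannot shrink.

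Neither reduction increases any $|\mathcal T_b|$. So neither increases $\Delta$, $\ell$ or $\ell_h$.

Call a bad corner *critical* if no reduction of it is bad. Every bad corner reduces to a critical one. In a critical corner, every bad face $F$ satisfies $A_F\subseteq\mathcal T$, and $A_F$ meets every $\mathcal T_b$.

We use Steinitz's theorem [7]: an interior point of the convex hull of a set in $\mathbb R^m$, with $m\ge1$, is interior to the convex hull of at most $2m$ points of that set.

**Lemma 8.** In a critical corner, $|N|\le2\ell$, and $p\le2|\mathcal T_b|-2$ for every $b\in B$. In particular, $|\mathcal T_b|\ge3$ for every $b$.

*Proof.* Let $F$ now be an inclusion-wise *minimal* bad face. Fix $b\in B$ and put $t_b=|A_F\cap\mathcal T_b|$.

Let $G$ be the face defined by the constraints $A_F\setminus\mathcal T_b$. It contains $F$ and $\mathbf 1_b$, so $A_G=A_F\setminus\mathcal T_b$. By criticality, $G$ is good. For a facet $F'$ of $F$, call the constraints in $A_{F'}\setminus A_F$ its *new* constraints. A constraint is new for at most one facet.

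*Claim. The new constraints of a facet $F'$ do not all vanish on a common hyperplane of $\operatorname{lin}G$.*

Suppose that they do. On the lattice $\Lambda=\operatorname{lin}G\cap\mathbb Z^E$, they are then integer multiples of a single homomorphism $\Lambda\to\mathbb Z$. Since $G$ is good, $\ker_pF\subseteq\ker_pG=\Lambda/p\Lambda$. Hence
$$\dim\ker_pF'\ge\dim\ker_pF-1>\dim F'.$$
This contradicts the minimality of $F$, and the claim follows.

*The bound on $|N|$.* By the claim, each facet has at least two new constraints. The pointed cone $F$ has at least $\dim F$ facets. Therefore
$$n+\ell\ge|A_F|+2\dim F\ge n+\dim F,$$
so $\dim F\le\ell$. Also $n-\dim F\le|\mathcal T|=|B|+\ell$. Adding these gives $|N|\le2\ell$.

*The bound on $p$.* Put $t=\dim G-\dim F\le t_b$. Since $\mathbf 1_b\in\ker_pG\setminus\ker_pF$, we have $\dim F<\dim\ker_pF<\dim G$. So $t\ge2$.

The image of $G$ modulo $\operatorname{lin}F$ is a pointed cone of dimension $t$. It is defined by the constraints in $A_F\cap\mathcal T_b$, so the image of $\mathbf 1_b$ is in its interior. Apply Steinitz's theorem to a cross-section. We obtain rays $z^1,\dots,z^s\in G$ with $s\le2t-2$ that span $\operatorname{lin}G$ modulo $\operatorname{lin}F$, and numbers $\lambda_i>0$, such that
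$$\omega=\sum_i\lambda_iz^i-\mathbf 1_b\in\operatorname{lin}F.$$

Call a facet of $F$ *special* if one of its new constraints is in $\mathcal T_b$. There are at most $|\mathcal T_b|-t_b$ special facets. For each of them, choose a ray of $F$ outside it. Let $\rho$ be the sum of the chosen rays.

Let $F'$ be a facet that is not special. Its new constraints vanish on $\operatorname{lin}F'$, so by the claim one of them is positive on some $z^i$. This constraint vanishes on $\mathbf 1_b$, and hence is positive on $\omega$.

For large $M$, it follows that every facet of $F$ has a new constraint that is positive on $\omega+M\rho$. So $\omega+M\rho$ lies in the relative interior of $F$. Since $A_F\subseteq\mathcal T$, this vector is positive on all of $N$.

Thus $N$ is covered by the supports of at most
$$(2t-2)+(|\mathcal T_b|-t_b)\le2|\mathcal T_b|-2$$
rays of $G$. If $S\in A_G$, each such ray $z$ has $z(S)=0$, and hence $z(S\cap N)\le1$. Therefore $|S\cap N|\le2|\mathcal T_b|-2$ for every $S\in A_G$.

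Let $F^+\supseteq F$ be a maximal bad face. By Lemma 4(2), every member of $A_{F^+}$ has at least $p$ elements in $N$. If one of these members is in $A_G$, we are done. Otherwise $A_{F^+}\subseteq\mathcal T_b$, and Lemma 5 gives $|\mathcal T_b|\ge p+3$. ∎

**Lemma 9.** If a bad corner has $|B|\le2$, then there is a bad corner with smaller $\ell$. It can be taken binary if the original is binary.

*Proof.* Replace $\mathcal C$ by $\mathcal T$. This changes neither $K$ nor $\ell$. If $\mathcal C$ is binary it changes nothing, because $|S\cap B|$ is odd and at most two.

We first show that $\mathcal T$ is ideal. Let $x\in P(\mathcal T)$. Since $x-B\in K$, we can write
$$x\ge B+\sum_i\lambda_i(Z_i-D_i),\qquad \lambda_i>0,\quad Z_i\subseteq N,\quad \emptyset\ne D_i\subseteq B,$$
where $Z_i$ meets every member of $\mathcal T_b$ for each $b\in D_i$.

Put $\tau_b=\sum_{i:\,b\in D_i}\lambda_i$. Choose half-open intervals $J_i$ of length $\lambda_i$ so that, for each $b$, the intervals with $b\in D_i$ partition $[0,\tau_b)$. This is possible because $|B|\le2$: place the intervals with $D_i=B$ first. For each $\theta\in[0,1)$, the set
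$$\{b:\theta\ge\tau_b\}\ \cup\bigcup_{i:\,\theta\in J_i}Z_i$$
is a cover. The average of these covers is at most $\sum_i\lambda_iZ_i\le x$ on $N$, and equals $\max\{0,1-\tau_b\}\le x_b$ at $b$. So $x$ dominates a convex combination of covers, and $\mathcal T$ is ideal.

Let $F$ be a maximal bad face, and let $\Phi$ be the corresponding face of $P(\mathcal T)$. Every vertex of $\Phi$ is an integral corner. It is bad, because its tangent cone has a face with tight set $A_F$. If some vertex has at least three elements, its parameter $\ell$ is at most $|\mathcal T|-3<|\mathcal T|-|B|$, as required.

Suppose instead that every vertex of $\Phi$ has at most two elements. We use the notation of Section 3. By Lemma 4(3), every deep cover has at least four elements whose columns are distinct and nonconstant. Fix an element $f$ with a nonconstant column, and define
$$c_e=\begin{cases}0&\text{if }a_e\in\{0,a_f\},\\ 1&\text{if }a_e\in\{\mathbf 1,\mathbf 1-a_f\},\\ 1/2&\text{otherwise.}\end{cases}$$

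The columns indexed by a vertex of $\Phi$ sum to $\mathbf 1$, and there are at most two of them. So every vertex has $c$-weight one. The recession cone of $\Phi$ is generated by the $\mathbf 1_e$ with $a_e=0$, and $c$ vanishes on these. Hence $c$ vanishes on $\operatorname{lin}F$.

Every deep cover $B'$ has $c(B')\ge3/2$, so $c^\top(B'-B)>0$. Modulo $\operatorname{lin}F$, the vector $\mathbf 1_f$ is a nonzero nonnegative combination of such vectors $B'-B$. This gives $c_f>0$, a contradiction. ∎

**Lemma 10.** Every bad corner has $\ell_3\ge6$. Every bad binary corner has $\ell_{10}\ge31$.

*Proof.* We first bound $\ell$. Among all bad corners, or all bad binary corners, choose one with $\ell$ minimum and, subject to this, $|E|$ minimum. It is critical, and $|B|\ge3$ by Lemma 9. Lemma 8 gives $\ell\ge2|B|\ge6$.

In the binary case, take a maximal bad face $F$. By criticality, Lemma 7 applies to every $b\in B$. If some $|\mathcal T_b|\ge14$, then $\ell\ge13+9+9=31$. Otherwise, by Lemmas 7 and 5,
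$$\ell\ge\sum_{b\in B}(t_b+7)\ge|A_F|+21\ge31 .$$

Now take any bad corner and reduce it to a critical one. This does not increase $\ell_3$ or $\ell_{10}$. In the critical corner, $\ell_3=\ell$ by Lemma 8. If it is binary, then $\ell_{10}=\ell$ by Lemma 7. The bounds just proved complete the argument. ∎

## 6. Proofs of the theorems

*Proof of Theorem 1.* Suppose that (D) has no dyadic optimal solution. By Lemma 3, $\bar F$ is bad for some odd prime $p$. Let $F\supseteq\bar F$ be a maximal bad face. By Lemmas 4(2) and 3,
$$A_F\subseteq A_{\bar F}\cap\mathcal T,\qquad E_F\subseteq\operatorname{supp}w .$$
Lemma 6 shows that (a) and (c) fail. Lemma 10 shows that (b) fails. Lemma 5 shows that (d) fails.

For (e), consider the edges at $B$ in the directions $\mathbf 1_b$ with $b\in B\cap E_F$. They form a saturating set, because $A_F\subseteq\mathcal T$. By Lemma 4(1), none of them lies in an immediate superface of $F$. So the face of $P(\mathcal C)$ corresponding to $F$ is not $B$-compatible. By Lemma 5, its codimension is at least 6, and at least 10 in the binary case. Thus (e) fails too. ∎

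*Proof of Theorem 2.* Take the solution given by Lemma 3, and let $p$ be an odd prime dividing one of its denominators. Then $\bar F$ is bad for $p$. Applying Lemma 6 to a maximal bad face containing $\bar F$ gives the first inequality.

Reduce the corner to a critical one. This does not increase $\ell$ or $\Delta$. In the critical corner, Lemmas 6 and 8 give
$$\binom{p+1}2\le|N|\le2\ell,\qquad p\le2\Delta-2 .$$
So these bounds on $p$ also hold with the original values of $\ell$ and $\Delta$. ∎
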